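\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{NB}{Remark}[section]
\newcommand{\fr}{\mathfrak}
\newcommand{\g}{\fr{g}}
\newcommand{\h}{\fr{h}}
\newcommand{\m}{\fr{m}}
\newcommand{\n}{\fr{n}}
\newcommand{\z}{\fr{z}}
\newcommand{\f}{\fr{f}}
\newcommand{\w}{\fr{w}}
\newcommand{\el}{\fr{l}}
\newcommand{\so}{\fr{so}}
\newcommand{\su}{\fr{su}}
\newcommand{\hol}{\fr{hol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\lan}{\langle}
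\newcommand{\ran}{\rangle}
\newcommand{\hk}{\mathbin{\lrcorner}}

\begin{document}
\title[Ricci flat connections with parallel skew torsion]{Ricci flat
connections with parallel skew torsion, their parallel spinors and naturally
reductive models in string theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, locally and in all dimensions, the metric connections whose torsion
is a parallel $3$-form and whose Ricci tensor vanishes. Apart from a Riemannian
Ricci flat factor, they live on torus bundles over products of
K\"ahler-Einstein manifolds and of flag manifolds from a short list. Over a given
base, they are parametrized by a positive semidefinite matrix with prescribed
diagonal blocks. We compute their holonomy and their parallel spinors. This
yields all solutions with parallel torsion of the field equations of the common
sector of type II string theory, for an arbitrary dilaton. It also settles
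I.~Agricola's problem of finding such solutions on naturally reductive spaces,
for every connection of her family $\nabla^t$. Non flat torus bundles with a
parallel spinor exist precisely in the dimensions $n\geq 10$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\noindent
This paper solves the string equations studied in \cite{Agr03} in the class of
connections with parallel torsion. The unknowns are a Riemannian manifold
$(M,g)$, a metric connection $\nabla=\nabla^g+\frac12T$ whose torsion $T\neq0$
is a $3$-form, a function $\Phi$ and a spinor field $\Psi\neq 0$. The equations,
which go back to Strominger \cite{Str86}, read
\begin{equation}\label{string}
\Ric^\nabla+\tfrac12\delta T+2\nabla^g d\Phi=0,\quad
\delta T=2\,d\Phi^\#\hk T,\quad \nabla\Psi=0,\quad
(d\Phi-\tfrac12T)\cdot\Psi=0 .
\end{equation}
For constant $\Phi$, the first three ask for a Ricci flat connection with a
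parallel spinor. Agricola proposed to look for these on naturally reductive
spaces, among the connections
\[
\nabla^t_XY\ =\ \nabla^0_XY+t\,[X,Y]_\m ,
\]
where $\nabla^0$ is the canonical connection. She found several obstructions. On
the Stiefel manifold $V_{4,2}$, she obtained one metric for which $\nabla^0$ is
Ricci flat and another one for which it has parallel spinors, but none with
both properties. It was shown afterwards that the four equations together
force $T=0$ if $\Phi$ is constant, even locally (\cite{AFNP05}). Two questions
remain. Which of these connections are Ricci flat and have a parallel spinor?
And which of them solve \eqref{string} with a non constant dilaton? We answer
both. In the main case $t=0$ we do not need homogeneity, but only $\nabla T=0$.

The first part of the paper treats the equation $\Ric^\nabla=0$ alone. Let
$B=B_1\times\ldots\times B_k$, where each factor is an irreducible
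K\"ahler-Einstein manifold of positive scalar curvature, the full flag manifold
of a compact simple group, or one of the spaces
\[
\frac{\SU(n)}{\mathrm{S}(\U(n_1)\times\ldots\times\U(n_q))},\qquad
\frac{\SO(2n)}{\U(n-1)\times\U(1)},\qquad
\frac{E_6}{\mathrm{Spin}(8)\cdot\U(1)^2}.
\]
The flag manifolds carry a normal metric and their canonical connection. Write
the holonomy algebra of $B$ as $\el\oplus\z$, with $\el$ semisimple and
$\z=\z_1\oplus\ldots\oplus\z_k$ its center. A positive semidefinite endomorphism
$\Gamma$ of $\z$ defines locally a torus bundle over $B$ with parallel skew
torsion. It is Ricci flat for exactly one choice of the diagonal blocks of
$\Gamma$, and we then call it $M(\Gamma)$. Our main result
(Theorem~\ref{main}) states that \emph{every Ricci flat connection with parallel
skew torsion is locally the product of a Ricci flat Levi-Civita connection and
some $M(\Gamma)$}. For naturally reductive spaces the classification is global
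(Corollary~\ref{global}). It takes the place of the theorem of Alekseevskii and
Kimel'fel'd that homogeneous Ricci flat metrics are flat (\cite{AK75}). The list
of flag manifolds is the answer to a question on root systems: when do the
Casimir eigenvalues of the isotropy summands depend quadratically on their
central characters? We solve it in Theorem~\ref{flags}.

The second part deals with spinors. The holonomy algebra of $M(\Gamma)$ is
$\el\oplus(\Gamma-\Id)\z$, and parallel spinors correspond to the solutions of
\[
\Gamma\nu\ =\ \nu
\]
in a finite set of weights (Theorem~\ref{spinors}). The solutions of
\eqref{string} with $\nabla T=0$ are exactly the products of such a space with a
line and with a Riemannian manifold admitting a parallel spinor; the dilaton is
linear, of slope $\|T\|/2$ (Theorem~\ref{field}). If $M(\Gamma)$ has a parallel
spinor and is not flat, its dimension is at least ten (Theorem~\ref{ten}).
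Hence, up to dimension ten, the torsion of a solution with $\nabla T=0$ is
always carried by a group manifold. For $t\neq0$, the connection $\nabla^t$ has
a parallel spinor only if it is flat (Theorem~\ref{family}). We close with
compact indecomposable examples in every dimension $n\geq10$, and show that
$V_{4,2}\times V_{4,2}$ has both of the properties that could not be combined on
$V_{4,2}$.

Some of the spaces $M(\Gamma)$ are known. Agricola and Ferreira deformed
Einstein-Sasaki manifolds into $\nabla$-Ricci flat ones (\cite{AF14}); this is
the case of a single K\"ahler factor. On products of two Sasakian manifolds,
Andrada and Tolcachier characterized the vanishing of the Ricci tensor and of
the Ricci form of the Bismut connection (\cite{AT23}). Our first example is of
their type, and we claim no novelty for it. For group manifolds with a linear
dilaton, see \cite{KY03}. Connections with parallel skew torsion have been
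classified under other hypotheses, namely irreducible holonomy
(\cite{CS04}, \cite{MS24}), holonomy in $G_2$ (\cite{MSe25}) and closed torsion
(\cite{MS26}). From Cleyton and Swann \cite{CS04} we take the idea of splitting
the curvature into an invariant part and a Riemannian curvature tensor. Our
bundles are an abelian case of constructions by Storm \cite{Sto18} and by
Cleyton, Moroianu and Semmelmann \cite{CMS21}.

Two limitations should be kept in mind. We do not classify arbitrary invariant
connections, so the Ricci flat examples with closed torsion of
\cite{PR22} lie outside our scope. Moreover, we take \eqref{string} as it is
posed in \cite{Agr03}, without the further condition $dT=0$. The non flat spaces
$M(\Gamma)$ never satisfy this condition (Remark~\ref{closed}).

\section{The Casimir operator of a flag manifold}\label{sec-flags}\noindent
Let $\g$ be a compact simple Lie algebra with an invariant scalar product
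$\lan\,,\ran$ and a maximal abelian subalgebra $\fr t$. We view roots as elements
of $\fr t$, so that $\zeta\in\fr t$ acts on the root space of $\alpha$ by
$i\lan\alpha,\zeta\ran$. Let $\Pi$ be a set of simple roots. A proper subset
$\Theta\subset\Pi$ defines a semisimple subalgebra $\el$, and we put
\[
\z=\Theta^\perp\subset\fr t,\qquad \fr k=\el\oplus\z,\qquad \n=\fr k^\perp .
\]
The space $G/K$ is a flag manifold. The nodes of the Dynkin diagram that lie in
$\Theta$ will be called \emph{white}, the others \emph{black}. A \emph{$\z$-root}
is a non zero projection of a root to $\z$. The black nodes project to a basis of
$\z$. We have $\n^\C=\bigoplus\n_\xi$, where $\n_\xi$ is the sum of the root
spaces lying over the $\z$-root $\xi$.

\begin{thm}[\cite{Kos10}]\label{kostant}
Each $\n_\xi$ is an irreducible $\fr k$-module. If $\xi$, $\eta$ and $\xi+\eta$ are
$\z$-roots, then $[\n_\xi,\n_\eta]=\n_{\xi+\eta}$. \qed
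\end{thm}

\noindent
Denote by $c(\xi)\geq0$ the eigenvalue of the Casimir operator of $\el$ on
$\n_\xi$. The Casimir operator of $\fr k$ has the eigenvalue
\begin{equation}\label{r}
r(\xi)\ =\ c(\xi)+|\xi|^2\ =\ |\alpha|^2+2\lan\alpha,\varrho_\el\ran ,
\end{equation}
where $\alpha$ is the highest weight of $\n_\xi$ and $\varrho_\el$ is the half sum
of the positive roots of $\el$. This operator is the Ricci tensor of the canonical
connection of $G/K$; see \eqref{ric-cas} below.

\begin{dfn}
The flag manifold is \emph{quadratic} if $c$, or equivalently $r$, is the
restriction of a quadratic form on $\z$.
\end{dfn}

\noindent
Such a form is unique. Indeed, the sum of the nodes on the path joining two black
nodes is a root, and this determines all coefficients of the form by induction
on the length of the path. We keep the letters $c$ and $r$ for the quadratic
forms and their polarizations.

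Call $E\subset\Pi$ \emph{saturated} if it contains every white node adjacent to
one of its nodes. For black nodes $s,s'$, let $E(s)$ and $E(s,s')$ be the smallest
saturated sets containing them.

\begin{lem}\label{rules}
Suppose that $G/K$ is quadratic.
\begin{enumerate}
\item If $\xi$ is a $\z$-root, then $2\xi$ is not.
\item If $\g$ is simply laced and $\xi,\eta,\xi+\eta$ are $\z$-roots, then
$r(\xi,\eta)<0$, and $\xi-\eta$ is not a $\z$-root.
\item A connected saturated set $E\not\subset\Theta$ is again the diagram of a
quadratic flag manifold. If $E$ has one black node, or if it is simply laced and
has two, then these nodes have coefficient $1$ in the highest root of $E$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\mu$ be the highest weight of $\n_\xi$ for $\el$. If $\mu=0$, then $\n_\xi$
is a line and $[\n_\xi,\n_\xi]=0$. Otherwise, the Casimir eigenvalues of $\el$ on
$\n_\xi\otimes\n_\xi$ are at most $4|\mu|^2+4\lan\mu,\varrho_\el\ran<4c(\xi)$. In
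both cases, Theorem~\ref{kostant} excludes $2\xi$.

(2) The highest weight of $\n_{\xi+\eta}$ is a sum $\alpha+\beta$ of roots over
$\xi$ and $\eta$. Since all roots have the same length, \eqref{r} gives
$r(\xi+\eta)\leq r(\xi)+r(\eta)-|\alpha|^2$. If $\xi-\eta$ were a $\z$-root, we
would also have $r(\xi,-\eta)<0$.

(3) The white nodes outside $E$ are orthogonal to $E$. So the isotropy summands
of $E$ are among the $\n_\xi$, with the same values of $\xi$ and $c(\xi)$. Next,
every positive root is reached by adding simple roots one at a time. For one black
node, the claim thus follows from (1). For two black nodes with projections
$\xi,\eta$, the elements $2\xi$ and $2\eta$ are excluded by (1), and
$(\xi+\eta)+\xi$ and $(\xi+\eta)+\eta$ are excluded by (2).
\end{proof}

\begin{thm}\label{flags}
The quadratic flag manifolds are the full flag manifolds $(\Theta=\emptyset)$, the
Hermitian symmetric spaces, all flag manifolds of $\SU(n)$, and the spaces
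$\SO(2n)/\U(n-1)\times\U(1)$ and $E_6/\mathrm{Spin}(8)\cdot\U(1)^2$. In all these
cases, $r$ is positive definite.
\end{thm}
\begin{proof}
Equivalently, we claim that $\Theta=\emptyset$, or $\g$ is of type $A$, or there
are at most two black nodes, each with coefficient $1$ in the highest root.

For $\Theta=\emptyset$ we have $c=0$. In type $A$, the $\z$-roots are
$\varepsilon_i-\varepsilon_j$, and $c(\varepsilon_i-\varepsilon_j)=c_i+c_j$, where
$c_i$ is the Casimir eigenvalue of $\su(n_i)$ on $\C^{n_i}$. Hence
$c(\sum x_i\varepsilon_i)=\sum c_ix_i^2$. In the remaining cases, the positive
$\z$-roots are $\xi$ alone or $\xi,\eta,\xi+\eta$, and any function on these is
quadratic. For three roots, Lemma~\ref{rules}(2) gives
$0<-r(\xi,\eta)<\min(r(\xi),r(\eta))$, so $r$ is positive definite.

Conversely, let $G/K$ be quadratic with $\Theta\neq\emptyset$. We shall use the
following move. Suppose that $s$ is black and that $E(s)$ is a chain of type $A$
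with ends $s\neq s'$. The longest element of the Weyl group of $E(s)$ shows that
exchanging the colors of $s$ and $s'$ replaces $\fr k$ by a conjugate. We call this
a \emph{slide at $s$}.

\emph{Type $C$.} Here
$\fr k=\fr u(n_1)\oplus\ldots\oplus\fr u(n_q)\oplus\fr{sp}(m)$. The $2\varepsilon_i$
are $\z$-roots, and so are the $\varepsilon_i$ if $m>0$. Hence $m=0$. If $q=1$, the
space is Hermitian symmetric. Otherwise, the parallelogram identity gives
\[
c(2\varepsilon_i)+c(2\varepsilon_j)\ =\ 2c(\varepsilon_i+\varepsilon_j)
+2c(\varepsilon_i-\varepsilon_j)\ =\ 4c_i+4c_j .
\]
But $\n_{2\varepsilon_i}=S^2\C^{n_i}$, so $c(2\varepsilon_i)\leq4c_i$ with equality
only for $n_i=1$. This forces $\Theta=\emptyset$.

\emph{Type $B$.} Here
$\fr k=\fr u(n_1)\oplus\ldots\oplus\fr u(n_q)\oplus\so(2m+1)$. The $\varepsilon_i$
are $\z$-roots, and so is $2\varepsilon_i$ if $n_i>1$. Hence all $n_i=1$ and $m>0$.
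For $q\geq2$, the values $c(\varepsilon_1\pm\varepsilon_2)=0$ and
$c(\varepsilon_i)>0$ violate the parallelogram identity. For $q=1$, the space is
Hermitian symmetric.

\emph{Types $G_2$ and $F_4$.} No node has coefficient $1$, so at least two nodes
are black. This excludes $G_2$. Number the nodes of $F_4$ by $1,\ldots,4$, the
first two being long. If $4$ is black, the subdiagram $B_3$ forces
$\Theta=\{2,3\}$. If $1$ is black, the subdiagram $C_3$ forces $\Theta=\{3,4\}$.
Therefore $4$ is white, and $\Theta$ is $\{3,4\}$ or $\{1,4\}$. A slide turns the
latter into $\{2,4\}$, which was just excluded. For $\Theta=\{3,4\}$, the
centralizer of $\el$ is a subalgebra $\su(3)$ with maximal abelian subalgebra $\z$.
The form $c$ vanishes on its roots, hence identically. Then $\el$ acts trivially
on $\n$, which is absurd.

\emph{Types $D$ and $E$.} By Lemma~\ref{rules}(3), we have to exclude that three or
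more nodes are black. The same lemma shows:
\begin{itemize}
\item[$(*)$] If a connected saturated set is branched and has at most two black
nodes, then these are among its ends.
\end{itemize}
We first arrange that the branch node $b$ is white. Suppose it is black. After
slides along an arm, it has a white neighbor. If it had two, then $E(b)$, or
$E(b,s)$ with $s$ the third neighbor, would violate $(*)$. So it has exactly one,
and a slide at $b$ makes it white.

Next we arrange that each of the three arms contains a black node. If all black
nodes lie on one arm, the two nearest to $b$ violate $(*)$. Suppose that only the
first arm is entirely white. We may assume that the third arm has at least two
black nodes. Let $s_3,s_3'$ be the first two of them, counted from $b$, and let
$s_2$ be the first black node of the second arm. By $(*)$, the node $s_3$ is an end
of $E(s_2,s_3)$, so $s_3'$ is adjacent to it. Again by $(*)$, the set $E(s_3,s_3')$
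is not branched, so $s_2$ is adjacent to $b$. Thus $E(s_3)$ is a chain from $s_3$ to
the end of the first arm, and a slide at $s_3$ achieves our aim.

Now let $s_1,s_2,s_3$ be the first black nodes of the three arms, with $s_1$ on an
arm of length one. The white component of $b$ is a chain of type $A_{q-1}$. The
nodes $s_2$ and $s_3$ are attached to its first and its last node, and $s_1$ to its
$j$-th node $b$. For $\emptyset\neq I\subset\{1,2,3\}$, let $\beta_I$ be the sum of
the nodes of the smallest connected set containing the $s_i$, $i\in I$. It is a
root, and its projection is $\xi_I=\sum_{i\in I}\xi_{\{i\}}$. It is antidominant for
$\el$, and all weights of $\n_{\xi_I}$ have equal length, so it is the lowest
weight. Its restriction to $A_{q-1}$ is minus the fundamental weight $\omega_a$,
where $\omega_0=\omega_q=0$ and
\[
\begin{array}{c|ccccccc}
I&1&2&3&12&13&23&123\\ \hline
a&j&1&q-1&j+1&j-1&0&j
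\end{array}
\]
Any quadratic form satisfies $\sum_I(-1)^{|I|+1}c(\xi_I)=0$. A white component
other than that of $b$ is adjacent to at most one $s_i$, so it contributes zero
to this sum. The Casimir eigenvalue of $\omega_a$ is a fixed positive multiple of
$\kappa(a)=a(q-a)$. Hence the sum is a positive multiple of
\[
2\kappa(j)-\kappa(j+1)-\kappa(j-1)+2\kappa(1)\ =\ 2q ,
\]
a contradiction.
\end{proof}

\section{Ricci flat connections with parallel skew torsion}
\subsection{General remarks}
Let $\nabla=\nabla^g+\frac12T$ satisfy $\nabla T=0$. We write $T_X=T(X,-)$ and
$\ker T=\{X:T_X=0\}$. The symbols $R$, $\Ric$ and $\mathrm{Scal}$ refer to $\nabla$,
with $\Ric(X)=\sum R(X,e_i)e_i$ for an orthonormal basis $e_i$. We recall some
standard facts (\cite{FI02}, \cite{AF04}, \cite{CMS21}). The curvature satisfies
\begin{equation}\label{bianchi}
g(R(X,Y)Z,V)=g(R(Z,V)X,Y),\qquad
\sum_{\mathrm{cycl}}R(X,Y)Z=\sum_{\mathrm{cycl}}T(T(X,Y),Z).
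\end{equation}
The right-hand side of the second identity defines the $4$-form
$\sigma_T=\frac12\sum(e_i\hk T)\wedge(e_i\hk T)$. One has $dT=2\sigma_T$,
$\delta T=0$ and
\begin{equation}\label{ricg}
\Ric^g(X,X)\ =\ \Ric(X,X)+\tfrac14\sum|T(X,e_i)|^2 .
\end{equation}
In the Clifford algebra, $X\cdot X=-|X|^2$ and $T\cdot T=\|T\|^2-2\sigma_T$, where
$\|T\|^2=\sum_{i<j<k}T_{ijk}^2$. A parallel spinor satisfies
$(4\sigma_T+\mathrm{Scal})\cdot\Psi=0$ by \cite[Cor.~3.2]{FI02}. Hence
\begin{equation}\label{Tsquare}
T\cdot T\cdot\Psi=\|T\|^2\,\Psi\qquad\text{if }\nabla\Psi=0\text{ and }\Ric=0 .
\end{equation}
Finally, suppose that $TM$ is an orthogonal sum of parallel distributions and that
$T$ has no mixed components. Then $(M,g,T)$ is locally a product
(\cite[Lemma~3.2]{CMS21}). In particular, we may always write $M=M_0\times M_1$
locally, with $T=0$ on $M_0$ and $\ker T=0$ on $M_1$.

\subsection{A family of torus bundles}
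Let $(B,g_B,T_B)$ have parallel skew torsion. Let $(\z,\lan\,,\ran)$ be a Euclidean
space of parallel skew symmetric endomorphism fields which commute with each other
and annihilate $T_B$. Then
\begin{equation}\label{F}
\lan F(X,Y),\zeta\ran\ =\ -g_B(\zeta X,Y),\qquad\zeta\in\z,
\end{equation}
defines a parallel $\z$-valued $2$-form. It is closed because $\z$ annihilates $T_B$.
Let $\Gamma$ be a positive semidefinite symmetric endomorphism of $\z$. We give
$\f=\z/\ker\Gamma$ the scalar product $\lan\Gamma\,\cdot,\cdot\ran$ and write
$\zeta\mapsto\bar\zeta$ for the projection. Locally there is a principal torus
bundle $M\to B$ with an $\f$-valued connection form $\eta$ such that
$d\eta=\bar F$. Using an orthonormal basis of $\f$, put
\begin{equation}\label{gT}
g\ =\ g_B+\sum\eta_a^2,\qquad T\ =\ T_B+\sum\eta_a\wedge d\eta_a .
\end{equation}

\begin{lem}\label{ext}
The form $T$ and the fundamental fields $\bar\zeta\in\f$ are $\nabla$-parallel. The
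curvature vanishes if one of its arguments is vertical, and for horizontal vectors
\begin{align}
R(X,Y)&=R_B(X,Y)-\Gamma F(X,Y),\label{curv}\\
\Ric(X,Y)&=\Ric_B(X,Y)-\sum\lan\Gamma F(X,e_i),F(Y,e_i)\ran .\label{ric}
\end{align}
\end{lem}
\begin{proof}
Identify vector fields $X,Y$ on $B$ with their horizontal lifts, and define a
metric connection by
\begin{equation}\label{conn}
\nabla\bar\zeta=0,\qquad\nabla_XY=\nabla^B_XY,\qquad
\nabla_{\bar\zeta}X=-(\Gamma\zeta)X .
\end{equation}
The vertical part of $[X,Y]$ is $-\bar F(X,Y)$. So the torsion sends $(X,Y)$ to
$T_B(X,Y)+\bar F(X,Y)$ and $(\bar\zeta,X)$ to $-(\Gamma\zeta)X$, and it vanishes on
pairs of vertical vectors. By \eqref{F}, it is the $3$-form $T$. This form is
parallel, because $T_B$ and $F$ are $\nabla^B$-parallel and annihilated by $\z$.
Formula \eqref{curv} follows from \eqref{conn}, and the claim on vertical
arguments from \eqref{bianchi}. Contraction yields \eqref{ric}.
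\end{proof}

\begin{dfn}
A \emph{block} is one of the following simply connected spaces, or an open ball
in it:
\begin{itemize}
\item[(K)] an irreducible K\"ahler-Einstein manifold of complex dimension $m\geq1$
with $\Ric=\lambda g$, $\lambda>0$, not necessarily complete, with zero torsion;
\item[(F)] a quadratic flag manifold with $\dim\z\geq2$, with a normal metric and
its canonical connection.
\end{itemize}
\end{dfn}

\noindent
The holonomy algebra of a block is $\fr k=\el\oplus\z$, with $\el$ semisimple and
$\z$ abelian. We choose the scalar product on $\z$ so that the form $F$ of
\eqref{F} is the $\z$-component of $R_B$. In case (F), we have
$R_B(X,Y)=-[X,Y]_{\fr k}$, and this is the scalar product of
Section~\ref{sec-flags}. In case (K), we have $\z=\R J$ and
$F(X,Y)=-\frac\lambda m\,g(JX,Y)\,J$, so $|J|^2=m/\lambda$. Here the r\^ole of the
$\z$-roots is played by $\pm\xi=\pm\frac\lambda mJ$, and the Ricci eigenvalue is
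$r(\xi)=\lambda=m|\xi|^2$.

On the summand belonging to $\pm\xi$, the sum in \eqref{ric} equals
$\lan\Gamma\xi,\xi\ran\,g(X,Y)$. Hence there is exactly one symmetric endomorphism
$\Gamma_B$ of $\z$ for which \eqref{ric} vanishes, namely the one with
$\lan\Gamma_B\zeta,\zeta\ran=r(\zeta)$. It is positive definite. In case (K) we have
$\Gamma_B=m\cdot\Id$, and for a full flag manifold $\Gamma_B=\Id$.

\begin{dfn}
Let $B=B_1\times\ldots\times B_k$ be a product of blocks, $\el=\bigoplus\el_i$ and
$\z=\bigoplus\z_i$. Let $\Gamma$ be a positive semidefinite symmetric endomorphism
of $\z$ whose diagonal blocks are the $\Gamma_{B_i}$. The geometry \eqref{gT} is then
denoted by $M(\Gamma)$.
\end{dfn}

\begin{prop}\label{model}
The space $M(\Gamma)$ has dimension $\dim B+\mathrm{rk}\,\Gamma$ and satisfies
$\ker T=0$ and $\Ric=0$. Its holonomy algebra is $\el\oplus(\Gamma-\Id)\z$.
\end{prop}
\begin{proof}
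For $X\in TB_i$, the form $F(X,-)$ is supported on $TB_i$ and takes values in $\z_i$.
Hence only the diagonal blocks of $\Gamma$ enter \eqref{ric}, and $\Ric=0$. Since
$\Ric_B>0$, it follows that $\bar F(X,-)\neq0$ for $X\neq0$. Together with
$T_{\bar\zeta}=-\Gamma\zeta$, this gives $\ker T=0$.

By \eqref{conn}, $\nabla$ is a connection in the pull-back of the holonomy bundle
$P$ of $B$, and its own holonomy bundle projects onto $P$. By \eqref{curv}, its
curvature form is that of $B$ followed by the map $\Id_\el\oplus(\Id-\Gamma)$. Now
apply the Ambrose-Singer holonomy theorem to both connections.
\end{proof}

\noindent
In particular, $M(\Gamma)$ is flat if and only if $\el=0$ and $\Gamma=\Id$. It is
then locally a compact semisimple group, fibered over its full flag manifold, with
a bi-invariant metric and a flat Cartan-Schouten connection.

\subsection{The averaged curvature and its Lie algebra}\label{sec-alg}
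Throughout this subsection we assume
\[
\nabla T=0,\qquad\Ric=0,\qquad\ker T=0 .
\]
Fix a point with tangent space $\m$. Replace $M$ by a ball around this point, so
small that the holonomy algebra $\hol\subset\so(\m)$ does not change under further
shrinking.

Let $\mathcal R$ be the affine space of all linear maps $\Lambda^2\m\to\hol$ which
satisfy \eqref{bianchi} and have zero Ricci contraction. It contains all parallel
translates of the curvature tensor. The closure of the holonomy group is compact
and acts on $\mathcal R$, so averaging yields an invariant element
$R_0\in\mathcal R$. Its image $\h$ is an ideal of $\hol$. Following Nomizu, we extend
the bracket of $\h$ to $\hat\g=\h\oplus\m$ by
\[
[A,X]=AX,\qquad[X,Y]=-R_0(X,Y)-T(X,Y)\qquad(A\in\h,\ X,Y\in\m).
\]
This is a Lie algebra. Indeed, $\h$ annihilates $T$ and $R_0$, so the Jacobi
identity needs checking only for three vectors in $\m$. Its $\m$-part is the second
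identity in \eqref{bianchi}. Its $\h$-part reads
$\sum_{\mathrm{cycl}}R_0(T(X,Y),Z)=0$, and by the symmetry of $R_0$ this says that
$\h$ annihilates $T$.

As in \cite{Kos56}, the metric extends to an invariant, non degenerate symmetric
form $Q$ on $\hat\g$ by
\[
Q(\h,\m)=0,\qquad Q(A,R_0(X,Y))=-g(AX,Y).
\]
This is well defined and symmetric because $R_0$ is symmetric. Let $A_a,A^a$ be
$Q$-dual bases of $\h$, and $C_\h=-\sum A_aA^a$. Then
$R_0(X,Y)=-\sum g(A^aX,Y)A_a$, whence
\begin{equation}\label{ric-cas}
\sum R_0(X,e_i)e_i\ =\ C_\h X .
\end{equation}
In our situation, therefore, $C_\h$ acts by zero on $\m$.

\begin{lem}\label{compact}
We have $\hat\g=\g\oplus\fr c$, where $\fr c$ is the center and $\g$ is compact
semisimple. Moreover, $\fr c\cap\m=0$, and $Q$ is positive definite on $\g$.
\end{lem}
\begin{proof}
Write $\ad(A+X)$ as a block matrix on $\h\oplus\m$. The off-diagonal blocks
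contribute $2\sum g(R_0(X,e_i)X,e_i)=0$ to the trace of its square. The diagonal
blocks are skew symmetric for the scalar products of $\so(\m)$ and $\m$. Hence
\[
-\mathrm{tr}\,\ad(A+X)^2\ =\ \|\ad_\h A\|^2+\|A-T_X\|^2 .
\]
The Killing form is thus negative semidefinite. Its kernel is an ideal and consists
of the elements $A+X$ with $A=T_X$ central in $\h$. It meets $\m$ in $\ker T=0$. For
such an element and any $A'\in\h$, the vector $[A',A+X]=A'X$ lies in the kernel and in
$\m$, so it vanishes. By symmetry, $R_0(X,-)=0$, and therefore $[A+X,Y]=0$ for all
$Y\in\m$. So the kernel is the center, and the quotient by it is compact semisimple.
This proves the first two claims.

Suppose that $Q$ is negative definite on a simple ideal $\fr s$ of $\g$. A vector of
$\fr s$ orthogonal to $\h$ lies in $\m$ and is therefore zero. So the projection
$\h\to\fr s$ is onto. Consequently, $\fr s$ is isomorphic as an $\h$-module to a
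simple ideal of $\h$, and $C_\h$ acts on it by a non zero scalar. The equivariant
projection $\fr s\to\m$ must then vanish. Thus $\fr s$ is an ideal of $\hat\g$
contained in $\h$. It acts trivially on $\m$, contrary to $\h\subset\so(\m)$.
\end{proof}

\noindent
Write $\h=\el\oplus\fr a$, with $\el=[\h,\h]\subset\g$ and $\fr a$ the center of $\h$.
On the space $\m^{\fr a}$ of vectors annihilated by $\fr a$, the operator $C_\h$ is the
Casimir operator of $\el$. Since $Q$ is positive on $\el$, this algebra acts trivially
on $\m^{\fr a}$. So $\el$ is an ideal of the centralizer $\h\oplus\m^{\fr a}$ of $\fr a$,
and hence of
\[
\fr d\ =\ \{x\in\g:[x,\fr a]=0\}.
\]
Now $\fr d$ is the centralizer of an abelian subalgebra of $\g$, namely of the
projection of $\fr a$. It contains a maximal abelian subalgebra $\fr t$ of $\g$, and its
simple roots extend to a set $\Pi$ of simple roots of $\g$. The ideal $\el$ then
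belongs to a subset $\Theta\subset\Pi$. Put $\z=\Theta^\perp\subset\fr t$,
$\fr k=\el\oplus\z$ and $\n=\fr k^\perp\subset\g$. These data split along the simple
ideals $\g_i$ of $\g$, none of which lies in $\h$. They define a product
$G/K=\prod G_i/K_i$ of flag manifolds with the scalar product $\lan\,,\ran=Q$.

We have $\fr a\subset\z\oplus\fr c$. Let $\f$ be the orthogonal complement of $\fr a$ in
$\z\oplus\fr c$, so that
\[
\m\ =\ \n\oplus\f .
\]
For $\zeta\in\z$, denote by $\bar\zeta$ its component in $\f$ along $\fr a$, and define
$\Gamma\geq0$ by $\lan\Gamma\zeta,\zeta'\ran=g(\bar\zeta,\bar\zeta')$. A vector of $\f$
orthogonal to all $\bar\zeta$ lies in $\fr c\cap\m=0$. Hence $\f=\z/\ker\Gamma$, in
agreement with our earlier notation.

\begin{prop}\label{algebra}
Each $G_i/K_i$ is quadratic, and the corresponding diagonal block of $\Gamma$ is
$\Gamma_{G_i/K_i}$. For $X,Y\in\n$ and $F(X,Y)=-[X,Y]_\z$, we have
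\[
T(X,Y)=-[X,Y]_\n+\bar F(X,Y),\quad T(\bar\zeta,X)=-(\Gamma\zeta)X,\quad T(\f,\f)=0,
\]
\begin{equation}\label{R0}
R_0(X,Y)\ =\ R_{G/K}(X,Y)-\Gamma F(X,Y).
\end{equation}
\end{prop}
\begin{proof}
An element $A\in\fr a$ acts on $\n_\xi$ by $iQ(\xi,A)=iQ(\xi-\bar\xi,A)$. The eigenvalue
of $C_\h$ on $\n_\xi$ is therefore
\[
0\ =\ c(\xi)+Q(\xi-\bar\xi,\xi-\bar\xi)\ =\ r(\xi)-\lan\Gamma\xi,\xi\ran .
\]
This proves the first claim. Similarly, $\ad\,\bar\zeta$ acts on $\n_\xi$ by
$iQ(\xi,\bar\zeta)=i\lan\xi,\Gamma\zeta\ran$, that is, in the same way as
$\Gamma\zeta$. The formulas follow by splitting the brackets of $\hat\g$ into their
parts in $\h$ and $\m$.
\end{proof}

\noindent
It remains to control what was lost by averaging. We use Simons' theorem
\cite{Sim62}: if a connected group of isometries of a Euclidean space acts
irreducibly, but not transitively on the unit sphere, then every Riemannian
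curvature tensor with values in its Lie algebra is invariant. Such a tensor belongs
to a symmetric space, so it vanishes if it is Ricci flat.

\begin{prop}\label{holonomy}
We have $\hol=\h$. For every $R'\in\mathcal R$, the difference $R'-R_0$ is a sum of
Ricci flat Riemannian curvature tensors on those $\n_i$ for which $\dim\z_i=1$, with
values in $\el_i$.
\end{prop}
\begin{proof}
The differences $R'-R_0$ form an invariant vector space of Ricci flat Riemannian
curvature tensors. Their values span an ideal $\w$ of $\hol$, and $\hol=\h+\w$ by the
Ambrose-Singer theorem. Let $V_1,\ldots,V_p$ be the non trivial summands in an
orthogonal decomposition of $\m$ into irreducible $\w$-modules. As in the Riemannian
case, the symmetries of a curvature tensor show that each difference is a sum of
Ricci flat curvature tensors on the $V_j$. Thus $\w=\bigoplus\w_j$, where $\w_j$ acts
irreducibly on $V_j$ and trivially on $V_j^\perp$. It follows that $\dim V_j\geq4$, and
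that $\w_j$ is transitive on the unit sphere by Simons' theorem. Furthermore, $\w_j$
is semisimple. Otherwise its center would contain a complex structure $J$ of $V_j$,
but the values of a Ricci flat K\"ahler curvature tensor are orthogonal to $J$.

The algebra $\w$ annihilates $T$ and $R_0$, so it acts on $\hat\g$ by derivations. It
centralizes $\fr a$, the center of an ideal of the compact algebra $\hol$. The
projection $\fr c\to\h$ is equivariant and injective and has values in $\fr a$, so $\w$
acts trivially on $\fr c$. Hence the action of $\w$ on $\hat\g$ is $\ad\circ u$ for a
homomorphism $u:\w\to\g$. Its image is semisimple and centralizes $\fr a$, so it lies
in $[\fr d,\fr d]=\el\oplus\el'$. Here the complementary ideal $\el'$ is orthogonal to
$\h$, that is, $\el'\subset\m$.

Let $\fr s$ be a simple ideal of $\w_j$. If $u(\fr s)$ had a non zero projection to
$\el'$, this projection would be a $\w$-submodule of $\m$ isomorphic to $\fr s$. It would
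have to be $V_j$. But an adjoint representation of dimension at least $4$ is not
transitive on the sphere. So $u(\w)\subset\el$. Since $A\in\w$ and $u(A)\in\el$ act in
the same way on $\m$, they coincide. Thus $\w\subset\el$ and $\hol=\h$.

Now $\fr s$ is an ideal of some $\el_i$, and $V_j=\fr s\cdot\m$ is an irreducible
$\fr k$-submodule of $\n_i$. Hence $V_j^\C=\n_\xi\oplus\n_{-\xi}$ for one $\xi$, and $\fr s$
acts trivially on all other $\n_\eta$. Suppose that $\dim\z_i\geq2$. By
Theorem~\ref{flags}, the $\z_i$-roots then form, up to a linear map, a root system
$A_q$ with $q\geq2$. So there is a $\z_i$-root $\eta$ such that $\xi+\eta$ is a
$\z_i$-root, both being different from $\pm\xi$. Then $\fr s$ acts trivially on
$[\n_{\xi+\eta},\n_{-\eta}]=\n_\xi$, a contradiction. Therefore $\dim\z_i=1$ and
$V_j=\n_i$.
\end{proof}

\subsection{The classification}
\begin{thm}\label{main}
A metric connection with parallel skew torsion is Ricci flat if and only if it is
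locally isomorphic to a product $M_0\times M(\Gamma)$, where $M_0$ is a Ricci flat
Riemannian manifold with its Levi-Civita connection. Either factor may be a point.
\end{thm}
\begin{proof}
One direction is Proposition~\ref{model}. For the other one, we split off $\ker T$ and
use the notation of Section~\ref{sec-alg}. The algebra $\hol=\h$ acts trivially on $\f$,
preserves each $\n_i$ and commutes with $\z$. So $\f$ extends to a space of parallel
vector fields, the $\n_i$ extend to parallel distributions, and $\z$ extends to a space
of parallel endomorphism fields.

A parallel field $U$ is a Killing field with $dU^\flat=U\hk T$. Its Lie derivative acts
on parallel tensors as the endomorphism $-T_U$. By Proposition~\ref{algebra}, the
fields in $\f$ commute, and $T_U\in\z$ for $U\in\f$. Their flows therefore preserve $T$,
the $\n_i$ and the elements of $\z$. The local quotient $B$ inherits a metric connection
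whose torsion $T_B$ is the horizontal part of $T$. The form $T_B$, the $\n_i$ and $\z$
are parallel on $B$. Since $T_B$ has no mixed components, $B=\prod B_i$ locally. The
projection $\eta:TM\to\f$ is a connection form with $d\eta=\bar F$, and $g$ and $T$ are
given by \eqref{gT}.

We have to show that the $B_i$ are blocks. Comparing \eqref{curv} with \eqref{R0} gives
\[
R_B-R_{G/K}\ =\ R-R_0
\]
in every frame obtained by parallel transport. If $\dim\z_i\geq2$, the torsion and the
curvature of $B_i$ are thus parallel and equal to those of $G_i/K_i$, by
Proposition~\ref{holonomy}. So these two geometries are locally isomorphic
(\cite[Ch.~VI, Thm~7.4]{KN}).

If $\dim\z_i=1$, then $G_i/K_i$ is Hermitian symmetric. Hence $B_i$ has no torsion, and
$\z_i$ is spanned by a parallel complex structure. By Proposition~\ref{holonomy}, the
Ricci tensor of $B_i$ and the $\z_i$-component of its curvature are those of $G_i/K_i$.
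So $B_i$ is K\"ahler-Einstein with $\lambda>0$, and its data $F$, $\lan\,,\ran$ and
$\Gamma_{B_i}$ are those of $G_i/K_i$. Finally, \eqref{conn} shows that
$\hol\subset\hol(B)+\z$. Hence $\hol(B_i)$ contains $\el_i$, which acts irreducibly over
$\C$. Therefore $B_i$ is irreducible.
\end{proof}

\begin{cor}\label{global}
Let $M$ be complete and simply connected, with $\nabla T=0$ and $\Ric=0$. Then
$M=M_0\times M_1$ globally, where $M_1$ is compact and locally of the form $M(\Gamma)$.

The simply connected naturally reductive spaces with Ricci flat canonical connection
are exactly the products
\[
\R^d\times G/(L\cdot Z).
\]
Here $G$ is compact and simply connected, $G/K$ is a product of flag manifolds from
Theorem~\ref{flags}, $L=[K,K]$, and $G/(L\cdot Z)\to G/K$ is a bundle $M(\Gamma)$ for
which $\ker\Gamma$ is the Lie algebra of a torus $Z$.
\end{cor}
\begin{proof}
The first claim follows from the theorems of de Rham and Myers, by \eqref{ricg}. In the
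naturally reductive case, $M_0$ is symmetric and Ricci flat, hence flat. On $M_1$ we have
$R=R_0$, and $\hat\g$ is the transvection algebra. Since $\z\to\f$ is onto,
$\g+\h=\hat\g$. So $G$ acts transitively, with isotropy algebra
$\g\cap\h=\el\oplus\ker\Gamma$. The isotropy group is closed and connected, so it is of
the form $L\cdot Z$.

Conversely, $G/(L\cdot Z)\to G/K$ is a principal torus bundle, and its canonical
connection has curvature $\bar F$. The tensor \eqref{curv} is parallel in this case. So
the total space is naturally reductive with canonical connection $\nabla$, by the theorem
of Ambrose and Singer on homogeneous structures.
\end{proof}

\begin{NB}\label{closed}
If $dT=0$ on $M(\Gamma)$, then $R_0$ is the curvature tensor of a Ricci flat symmetric
space. Hence $\hol=\h=0$, and $M(\Gamma)$ is locally a group.
\end{NB}

\section{The equations of type II string theory with parallel torsion}
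\subsection{Parallel spinors}
For a block $B$ with holonomy algebra $\el\oplus\z$, let $\mathcal N(B)\subset\z$ be the
set of weights of $\z$ on the space of algebraic spinors annihilated by $\el$. We count
them with multiplicity. For a product of blocks, $\mathcal N(B)$ consists of the sums
$\nu=\nu_1+\ldots+\nu_k$ with $\nu_i\in\mathcal N(B_i)$.

For a full flag manifold, these weights are the sums $\frac12\sum_{\alpha>0}\pm\alpha$.
For a block of type (K), we have
\begin{equation}\label{NK}
\mathcal N(B)\ =\ \{\pm\tfrac m2\,\xi\}.
\end{equation}
Indeed, the spin module is $\bigoplus\Lambda^q\C^m$ as an $\el$-module, and $\z$ has the
weight $(q-\frac m2)\xi$ on the $q$-th summand. The summands $q=0,m$ are trivial. By
Berger's theorem, either $\el=\su(m)$ or $B$ is locally symmetric. In the first case,
there are no further invariants. In the second case, the Casimir operator of $\fr k$ is a
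scalar on the spin module (\cite{Par72}), so all elements of $\mathcal N(B)$ have the same
length.

\begin{thm}\label{spinors}
A simply connected space $M(\Gamma)$ has a non zero parallel spinor if and only if
$\Gamma\nu=\nu$ for some $\nu\in\mathcal N(B)$. The dimension of the space of parallel
spinors is $2^{[\mathrm{rk}\,\Gamma/2]}$ times the number of such $\nu$.
\end{thm}
\begin{proof}
Under $\el\oplus\z$, the spin module of $M(\Gamma)$ is the sum of
$2^{[\mathrm{rk}\,\Gamma/2]}$ copies of that of $B$. By Proposition~\ref{model}, we have
to count the $\el$-invariant spinors whose weight is orthogonal to $(\Gamma-\Id)\z$. Note
that a connected holonomy group whose Lie algebra annihilates a spinor lifts to the spin
group, so that a spin structure exists in this case.
\end{proof}

\subsection{The field equations}
By \eqref{Tsquare}, a parallel spinor on $M(\Gamma)$ is never annihilated by $T$. A linear
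dilaton compensates for this, and no other dilaton does.

\begin{thm}\label{field}
The solutions of \eqref{string} with $\nabla T=0$ and $T\neq0$ are locally exactly the
following ones:
\[
M\ =\ \R\times N\times M(\Gamma),\qquad\Phi\ =\ \tfrac12\|T\|\,s .
\]
Here $s$ is an arc length coordinate on $\R$, $N$ is a Riemannian manifold with a parallel
spinor and zero torsion, and $\Gamma\nu=\nu$ for some $\nu\in\mathcal N(B)$. The admissible
spinors $\Psi$ form a subspace of half the dimension in the space of all parallel spinors
on $M$.
\end{thm}
\begin{proof}
Write $M=M_0\times M_1$ with $TM_0=\ker T$. Since $\delta T=0$, the second equation says
that $\Phi$ is a function on $M_0$. The first equation then shows that $M_1$ is Ricci flat,
so $M_1=M(\Gamma)$ by Theorem~\ref{main}. The holonomy algebra of each factor annihilates
a spinor. Hence Theorem~\ref{spinors} applies to $M_1$, and $M_0$ is Ricci flat. The first
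equation now gives $\nabla^gd\Phi=0$. The forms $d\Phi$ and $T$ anticommute in the Clifford
algebra, so $D=d\Phi-\frac12T$ satisfies
\[
D^2\ =\ -|d\Phi|^2+\tfrac14\|T\|^2
\]
on parallel spinors, by \eqref{Tsquare}. Thus $|d\Phi|=\frac12\|T\|\neq0$, and $d\Phi$
splits off a line from $M_0$.

Conversely, these data satisfy the first two equations, and $D$ acts on the non zero space
of parallel spinors. On this space, $D^2=0$ and $D\cdot d\Phi+d\Phi\cdot D=-2|d\Phi|^2\neq0$.
Hence the kernel of $D$ equals its image.
\end{proof}

\subsection{Vanishing theorems}
In small dimensions, the equation $\Gamma\nu=\nu$ is incompatible with the prescribed
diagonal of $\Gamma$, except in the flat case.

\begin{thm}\label{ten}
If $M(\Gamma)$ is not flat and has a non zero parallel spinor, then $\dim M(\Gamma)\geq10$.
In dimension $10$, it is locally a $2$-torus bundle over a product of K\"ahler-Einstein
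manifolds of complex dimensions $(2,2)$, $(2,1,1)$ or $(1,1,1,1)$.
\end{thm}
\begin{proof}
Assume $\dim M(\Gamma)\leq10$, so that $\dim B\leq8$. Blocks of type (F) have dimension at
least $6$, and at least $10$ if $\el\neq0$. So all blocks are of type (K) or full flag
manifolds. Hence $\Gamma_{B_i}\geq\Id$, with equality only if $\el_i=0$. Since $M(\Gamma)$ is
not flat, $\Gamma\neq\Id$. Taking the trace, we see that $\Gamma$ has an eigenvalue greater
than $1$.

Let $\Gamma\nu=\nu$ with $\nu=\sum\nu_i\in\mathcal N(B)$. There are at least two blocks, since
for a single one $\Gamma$ is either $\Id$ or $m\cdot\Id$ with $m\geq2$ and $\nu\neq0$. One
block then has dimension at most $4$, so $\nu\neq0$ by \eqref{NK}. Therefore $1$ is an
eigenvalue as well, and $\mathrm{rk}\,\Gamma\geq2$.

The symmetric form $P=\lan(\Gamma-\Id)\,\cdot,\cdot\ran$ is non zero and satisfies
$P(\nu,-)=0$. Suppose that there are two blocks and $\dim B_2=2$. Then
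$P(\nu_1,\nu_1)=P(\nu_2,\nu_2)=0$, so $B_1$ is not of type (K) with $m\geq2$. Hence $P$
vanishes on $\z_1$ and on $\z_2=\R\nu_2$, and $P(\z_1,\nu_2)=P(\z_1,\nu)=0$. This contradicts
$P\neq0$. Suppose next that there are three blocks, all of dimension $2$. Then
$(P(\nu_i,\nu_j))$ is a symmetric $3\times3$ matrix with zero diagonal and zero row sums, so
it vanishes too. Only the three cases of the statement remain, and each has $\dim B=8$.
\end{proof}

\begin{cor}
In dimension $n\leq10$, every solution of \eqref{string} with parallel torsion $T\neq0$ is
locally $\R\times N\times G$, where $G$ is one of the groups $\SU(2)$, $\SU(2)^2$, $\SU(3)$,
$\SU(2)^3$ with a flat Cartan-Schouten connection. \qed
\end{cor}

\noindent
We turn to the other members of the family $\nabla^t$ on a naturally reductive space. If $T$
is the torsion of $\nabla^0$, then $\nabla^t_X=\nabla^0_X-t\,T_X$ has the torsion
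$T^t=(1-2t)T$, which is not $\nabla^t$-parallel in general. Let $\g_T\subset\so(\m)$ be the
Lie algebra generated by the $T_X$ (\cite{AF04}). We need the following result of Olmos and
Reggiani and of Nagy.

\begin{thm}[\cite{OR12}, \cite{Nag13}]\label{skew}
If $\g_T\neq0$ acts irreducibly on $\m$, then either $\g_T=\so(\m)$, or $T$ is the bracket of a
compact simple Lie algebra structure on $\m$ and $\g_T=\ad\,\m$. \qed
\end{thm}

\begin{thm}\label{family}
Let $M$ be a naturally reductive space and $t\neq0$.
\begin{enumerate}
\item If $\nabla^t$ has a non zero parallel spinor, then it is flat.
\item If $\nabla^t$ is the connection of a solution of \eqref{string} with $T^t\neq0$, then
moreover $\nabla^tT^t=0$. The solution is thus one of those of Theorem~\ref{field}, with $N$
flat and $M(\Gamma)$ a group.
\end{enumerate}
\end{thm}
\begin{proof}
Decompose $\m=\m_0\oplus\ldots\oplus\m_p$ orthogonally into $\m_0=\ker T$ and irreducible
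$\g_T$-modules. Then $T=\sum T_i$ with $T_i\in\Lambda^3\m_i$, and $\g_T=\bigoplus\g_{T_i}$. The
modules $\m_i$ with $i\geq1$ are pairwise inequivalent, so the holonomy algebra of $\nabla^0$
preserves each of them. Hence $M$ is locally a product, and
\[
R^t(X,Y)\ =\ R^0(X,Y)+t^2[T_X,T_Y]-t\,T_{T(X,Y)}
\]
splits accordingly. By Wang's theorem (\cite[Ch.~X, Cor.~4.2]{KN}), the holonomy algebra of
$\nabla^t$ is the smallest subspace that contains the values of $R^t$ and is stable under
brackets with all $t\,T_X$. It is therefore a sum of subalgebras $\hol_i\subset\so(\m_i)$
normalized by $\g_{T_i}$. Each of them annihilates a non zero spinor of $\m_i$.

The factor $\m_0$ is a symmetric space with a parallel spinor, hence flat. Let $i\geq1$. Then
$\dim\m_i\neq4$, since a $3$-form on $\R^4$ has a kernel. So $\g_{T_i}$ is simple in both cases
of Theorem~\ref{skew}. It also contains $\hol_i$: in the second case, the values of $R^0$ are
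derivations of $T_i$, hence inner. Thus $\hol_i$ is $0$ or $\g_{T_i}$. But $\g_{T_i}$
annihilates no spinor. For $\so(\m_i)$ this is clear, and the spin module of an adjoint
representation is a multiple of the irreducible module with highest weight $\varrho$. This
proves (1).

For (2), we have $\Ric^t=0$ and $\delta T^t=0$. The first two equations thus give
$\nabla^td\Phi=0$. Differentiating the last one yields $(\nabla^t_XT^t)\cdot\Psi=0$. On
$\nabla^0$-parallel tensors, $\nabla^t_X$ acts as the endomorphism $-t\,T_X$. In particular,
$\nabla^t_XT^t$ is a fixed non zero multiple of $X\hk\sigma_T$. By further differentiation,
$(X\hk\omega)\cdot\Psi=0$ for every $\omega$ in the $\g_T$-module generated by
$\sigma_T=\sum\sigma_{T_i}$.

Suppose that $\sigma_{T_i}\neq0$. Then $\g_{T_i}=\so(\m_i)$ and $\dim\m_i\geq5$, so this module
contains a non zero submodule of $\Lambda^4\m_i$. The corresponding forms $X\hk\omega$ span the
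irreducible real module $\Lambda^3\m_i$. It contains the invertible element
$e_1\cdot e_2\cdot e_3$, a contradiction. Hence $\sigma_T=0$ and $\nabla^tT^t=0$.
\end{proof}

\section{Examples}
\subsection{Products of spheres}
Suppose that all blocks are of type (K), and put $\nu_i=\frac{m_i}2\xi_i$. Then
$|\nu_i|^2=m_i\lambda_i/4$ can be prescribed freely by rescaling $B_i$. By
Theorem~\ref{spinors}, we obtain a Ricci flat connection with a parallel spinor from any
symmetric matrix $P_{ij}=\lan(\Gamma-\Id)\nu_i,\nu_j\ran$ with
\[
P_{ii}=(m_i-1)|\nu_i|^2,\qquad\sum_jP_{ij}=0,\qquad\Gamma\geq0 .
\]
For $a,b\geq2$ and $p>0$, we choose over $\CP^a\times\CP^b$ and over
$\CP^a\times\CP^1\times\CP^1$, respectively,
\[
P\ =\ p\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad
P\ =\ p\begin{pmatrix}2&-1&-1\\-1&0&1\\-1&1&0\end{pmatrix}.
\]
The diagonal fixes the scales of $\CP^a$ and $\CP^b$. In the first case, $\Gamma\geq\Id$. In the
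second case, take $|\nu_2|^2=|\nu_3|^2>p$. Then $\nu_2-\nu_3$ is an eigenvector of $\Gamma$ with
eigenvalue $1-p/|\nu_2|^2>0$, and $\Gamma\geq\Id$ on its orthogonal complement. By
Corollary~\ref{global}, the total spaces are
\[
S^{2a+1}\times S^{2b+1}\qquad\text{and}\qquad S^{2a+1}\times S^3\times S^3 .
\]
These geometries are not products. Indeed, the holonomy algebra is $\el\oplus\nu^\perp$ with
$\nu=\sum\nu_i$, and the $\n_i$ are pairwise inequivalent, non trivial irreducible modules. In a
product, each $\n_i$ would be tangent to one factor. The hyperplane $\nu^\perp$ does not split
along any partition of the blocks, so this would be the same factor for all $i$. It would also
contain $\f=T(\n,\n)$. We conclude that Theorem~\ref{ten} is sharp.

\begin{thm}
In every dimension $n\geq10$, there is a compact, simply connected, indecomposable naturally
reductive space whose canonical connection is Ricci flat, is not flat and has a non zero
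parallel spinor. No such space exists for $n\leq9$. \qed
\end{thm}

\begin{NB}
The first matrix uses only two transverse K\"ahler-Einstein metrics and two contact forms. So it
works equally well on the product of any two simply connected Einstein-Sasaki manifolds of
dimension at least $5$, homogeneous or not; compare \cite{AT23}.
\end{NB}

\subsection{Stiefel manifolds}
Over two $2$-spheres of equal radius, let $\Gamma$ have the eigenvalues $2$ and $0$ on
$\nu_1+\nu_2$ and $\nu_1-\nu_2$. Then $M(\Gamma)$ is $V_{4,2}=\SO(4)/\SO(2)$ with the Ricci flat
connection found in \cite{Agr03}. Since $1$ is not an eigenvalue, the holonomy is
$2$-dimensional and there is no parallel spinor.

Now take four $2$-spheres of equal radius, and let $\Gamma$ have the eigenvalues $1,3,0,0$ on
\[
\nu_1+\nu_2+\nu_3+\nu_4,\qquad\nu_1+\nu_2-\nu_3-\nu_4,\qquad\nu_1-\nu_2,\qquad\nu_3-\nu_4 .
\]
Its diagonal entries are equal to $1$, as required. We obtain a naturally reductive metric on
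$V_{4,2}\times V_{4,2}$ whose canonical connection is Ricci flat and has holonomy $\fr u(1)$ and
four independent parallel spinors. The limiting case $a=2$, $|\nu_2|^2=|\nu_3|^2=p$ of the
previous subsection gives a metric on $S^5\times V_{4,2}$. Together with $S^5\times S^5$, these
spaces realize all three cases of Theorem~\ref{ten}.

Finally, a single block of type (F) may suffice. Consider the flag manifold of $\SU(m+2k)$,
$m\geq2$, with one factor $\U(m)$ placed in the middle of $2k\geq2$ factors $\U(1)$. The form
$c=\lan(\Gamma_B-\Id)\,\cdot,\cdot\ran$ is a multiple of the square of the middle coordinate. The
half sum $\nu$ of the positive $\z$-roots, counted with multiplicity, lies in $\mathcal N(B)$,
and its middle coordinate vanishes. So $\Gamma_B\nu=\nu$. Hence the complex Stiefel manifold
$\SU(m+2k)/\SU(m)$ carries a Ricci flat canonical connection with holonomy $\su(m)$ and parallel
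spinors. By Theorem~\ref{field}, the product of a line with any of the examples of this section
that have parallel spinors solves all four equations \eqref{string}.

\end{document}
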